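\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1}: }
\newcommand{\sub}[1]{\smallskip\noindent{\bf (#1)} }

\begin{document}

\title{\bf The Alon-Tarsi number of a planar graph minus\\ a forest of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves that every planar graph $G$ contains a forest $F$ with $\Delta(F)\le 6$ such that $G-E(F)$ is $2$-degenerate. Hence $G-E(F)$ has Alon-Tarsi number at most $3$, and is $3$-paintable and $3$-choosable. Kim, Kim and Zhu obtained a forest whose deletion leaves Alon-Tarsi number at most $3$, and asked whether its maximum degree can be bounded by a constant. Our result answers this in the affirmative, and shows that the least such constant is $4$, $5$ or $6$.
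\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. An orientation $D$ of a graph $G$ is an \emph{Alon-Tarsi orientation} if the number of spanning Eulerian sub-digraphs of $D$ with an even number of arcs differs from the number of those with an odd number of arcs. The \emph{Alon-Tarsi number} $AT(G)$ is the least $k$ for which $G$ has an Alon-Tarsi orientation with all out-degrees less than $k$. By results of Alon and Tarsi \cite{AT} and Schauz \cite{Schauz}, a graph with $AT(G)\le k$ is $k$-choosable and $k$-paintable. A graph is \emph{$k$-degenerate} if it has an acyclic orientation with all out-degrees at most $k$. The only Eulerian sub-digraph of an acyclic digraph is the one without arcs, so a $k$-degenerate graph has Alon-Tarsi number at most $k+1$.

Thomassen \cite{Thomassen} proved that planar graphs are $5$-choosable, and Zhu \cite{Zhu} proved that they have Alon-Tarsi number at most $5$. This bound can be lowered by deleting a sparse set of edges. Grytczuk and Zhu \cite{GZ} showed that deleting a suitable matching brings it down to $4$. The next step was taken by Kim, Kim and Zhu.

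\begin{theorem}[\cite{KKZ}]\label{thm:kkz}
Every planar graph $G$ contains a forest $F$ with $AT(G-E(F))\le 3$. There is a planar graph $G$ such that $G-E(H)$ is not $3$-choosable for any subgraph $H$ with $\Delta(H)\le 3$.
\end{theorem}

Kozik and Podkanowicz \cite{KP} observed that $F$ can be taken to be a tree of a Schnyder wood, and that $G-E(F)$ is then $2$-degenerate. Neither proof bounds the degrees in $F$, and the following question was posed in \cite{KKZ}.

\begin{question}[\cite{KKZ}]\label{q:kkz}
Does some constant $d$ have the property that each planar graph $G$ contains a forest $F$ with $\Delta(F)\le d$ and $AT(G-E(F))\le 3$? If it does, how small can $d$ be?
\end{question}

Constant bounds are known when one of the two requirements is dropped. If the deleted subgraph may contain cycles, then Cho, Choi, Kim, Park, Shan and Zhu \cite{CCKPSZ} proved that every planar graph $G$ has a subgraph $H$ with $\Delta(H)\le 6$ such that $G-E(H)$ is $2$-degenerate. If the colouring requirement is replaced by arboricity $2$, then Gon\c{c}alves \cite{Goncalves} proved that every planar graph decomposes into three forests $F_1,F_2,F_3$ with $\Delta(F_3)\le 4$. The union $F_1\cup F_2$ may contain $K_4$. Recently Laso\'n, Bosek, Gutowski and Przyby{\l}o \cite{LBGP} proved that a union of two forests becomes $2$-degenerate after a suitable matching $M$ is deleted. Taking $H=F_3\cup M$ lowers the bound of \cite{CCKPSZ} to $5$, but again $H$ may contain cycles. To our knowledge, no bound on $d$ in Question~\ref{q:kkz} was known, even with $3$-choosability in place of $AT\le 3$.

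Asking for a forest leaves very little room. A triangulation on $n$ vertices keeps at least $2n-5$ edges after a forest is deleted. So in an orientation of what remains with out-degrees at most $2$, all but at most five vertices have out-degree exactly $2$. Arguments that give up an arc at each step of an induction are therefore not available.

In this paper, we prove that every planar graph $G$ has a forest $F$ with $\Delta(F)\le 6$ such that $G-E(F)$ is $2$-degenerate (Theorem~\ref{thm:main}). This strengthens both the first statement of Theorem~\ref{thm:kkz} and the theorem of \cite{CCKPSZ} quoted above. It settles the first part of Question~\ref{q:kkz}. For the second part it gives $4\le d\le 6$, and we do not determine the exact value.

As in \cite{Thomassen,KKZ,CCKPSZ}, the proof is an induction on near-triangulations in which a part of the boundary has already been dealt with. Here this part is a path of arbitrary length, and the induction cuts the graph along shortest paths, so that no remaining vertex has many neighbours on it. Cutting into regions bounded by a few shortest paths is familiar from \cite{PS,DJMMUW}. The device of charging the inside of a triangle to one of its vertices appears in \cite{Goncalves,KU}. The proof does not rely on any of these results.

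\section{Frames and cuts}

A \emph{near-triangulation} is a plane graph whose boundary is a cycle and whose interior faces are triangles. For vertices $x,y$ of a path $P$, we write $P[x,y]$ for the subpath between them. We often identify a path with its vertex set.

\begin{definition}\label{def:frame}
Assume $G$ is a near-triangulation with boundary cycle $C$, and $P$ is a subpath of $C$ from $s$ to $t$, where $s\ne t$. Let $Q$ be the other path of $C$ from $s$ to $t$, let $T$ be the set of inner vertices of $Q$, and let $q$ be the neighbour of $s$ on $Q$. The vertices of $G$ not on $P$ are called \emph{free}.

Assume $P$ is divided into three vertex-disjoint subpaths $P_1,P_2,P_3$, listed from $s$ to $t$, of which only $P_1$ may be empty. If $P_1\neq\emptyset$, then one end of the edge joining $P_1$ and $P_2$ is designated as the \emph{idle} vertex $o$, and the other as the \emph{light} vertex $\ell$. With these data, $(G,P)$ is a \emph{frame} if the following hold:
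\begin{itemize}
\item[(F1)] every edge of $G$ with both ends on $P$ is an edge of $C$;
\item[(F2)] each $P_i$ is \emph{flat}, that is, no free vertex has two neighbours whose distance on $P_i$ is at least $2$;
\item[(F3)] no vertex of $T\setminus\{q\}$ has a neighbour in $P_1$.
\end{itemize}
\end{definition}

We call $P$ the \emph{base}, and $P_1,P_2,P_3$ the \emph{parts} of the frame. The frame is \emph{closed} if $T=\emptyset$; then $q=t$, and $st$ is its \emph{closing edge}. Otherwise it is \emph{open}, and $q$ is its \emph{leading vertex}. The frame is of
\begin{itemize}
\item \emph{type I} if $P_1=\emptyset$,
\item \emph{type II} if $P_1\neq \emptyset$ and $o=s$ (so $P_1=\{s\}$),
\item \emph{type III} if $P_1\ne\emptyset$ and $o\ne s$.
\end{itemize}
By (F2), a free vertex has at most two neighbours in each part, and if it has two, then they are consecutive.

\begin{lemma}\label{lem:connected}
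Assume a frame has a free vertex. Then every interior face contains a free vertex, and the free vertices induce a connected subgraph.
\end{lemma}

\begin{proof}
If an interior face has all its vertices on $P$, then by (F1) it is bounded by $C$, and there is no free vertex. By (F1) again, two interior faces that share an edge share a free vertex. The free vertices of a face are pairwise adjacent, and any two interior faces are linked by a sequence of interior faces in which consecutive ones share an edge. The lemma follows.
\end{proof}

A \emph{cut} of $G$ is a path $W$, other than an edge of $C$, whose two ends are on $C$ and whose inner vertices are interior vertices of $G$. It divides $G$ into two near-triangulations that meet in $W$, called its \emph{sides}.

A \emph{route} from a free vertex $v$ to a vertex $y$ is a path from $v$ to $y$ whose vertices, except possibly $y$, are all free. A shortest route is a \emph{geodesic}, and its length is denoted by $\dist(v,y)$. Every geodesic is an induced path.

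\begin{lemma}\label{lem:flat}
Assume $(G,P)$ is a frame, $v$ is a free vertex, and $S$ is a subpath of $P$ containing a neighbour of $v$. Let $y$ be a free vertex or the vertex $s$, and assume that no geodesic from $v$ to $y$ contains a vertex of $T\setminus\{y\}$. Among the free vertices that have a neighbour in $S$ and lie on a geodesic from $v$ to $y$, let $w$ be one with $\dist(v,w)$ maximum.
\begin{itemize}
\item[(i)] Every geodesic $R$ from $w$ to $y$ is contained in a geodesic from $v$ to $y$, and $w$ is the only free vertex of $R$ with a neighbour in $S$.
\item[(ii)] Suppose that adding a fixed edge at $w$, and possibly a fixed edge at $y$, turns each such $R$ into a cut $W$. Let $G_2$ be the side of $W$ containing a prescribed one of the two paths of $C$ between the ends of $W$. Then $R$ can be chosen so that no free vertex in $G_2-V(W)$ has two neighbours whose distance on $R$ is at least $2$.
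\end{itemize}
\end{lemma}

\begin{proof}
A geodesic from $v$ to $w$ followed by $R$ is a geodesic from $v$ to $y$. So (i) follows from the choice of $w$.

For (ii), choose $R=r_0r_1\ldots r_k$ so that $G_2$ has as few interior faces as possible. Suppose a free vertex $u$ of $G_2-V(W)$ is adjacent to $r_i$ and $r_j$, where $j\ge i+2$. As $R$ is a geodesic, $j=i+2$, and replacing $r_{i+1}$ by $u$ gives another geodesic from $w$ to $y$. By (i), $u\notin T$, so $u$ is an interior vertex of $G_2$. Thus the replacement makes $G_2$ smaller, a contradiction.
\end{proof}

\section{Alon-Tarsi number of a planar graph minus a forest of bounded degree}

\begin{theorem}\label{thm:main}
Every planar graph $G$ contains a forest $F$ with $\Delta(F)\le 6$ such that $G-E(F)$ is $2$-degenerate. In particular, $AT(G-E(F))\le 3$.
\end{theorem}

\begin{definition}\label{def:nice}
Assume $(G,P)$ is a frame. Let $F$ be a forest and $D$ a digraph such that the edges of $F$ and the arcs of $D$ together use each edge of $G$ with a free end exactly once, and use no other edge. The pair $(F,D)$ is \emph{nice} for $(G,P)$ if the following hold:
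\begin{itemize}
\item[(1)] $D$ is acyclic, $d_D^+(u)=0$ for $u\in P$, and $d_D^+(u)\le 2$ for every free vertex $u$;
\item[(2)] no component of $F$ contains two vertices of $T$;
\item[(3)] $d_F(u)\le 6$ for every interior vertex $u$, and $d_F(u)\le 2$ for $u\in T\setminus\{q\}$; if the frame is open, then $d_F(q)\le 2+|N_G(q)\cap P_1|$;
\item[(4)] $d_F(t)=0$, and $d_F(u)\le 4$ for every $u\in P$; if $P_1\ne\emptyset$, then $d_F(o)=0$ and $d_F(\ell)\le 2$;
\item[(5)] $d_F(s)=0$ in types I and II; in type III, $d_F(s)\le 2$, and $d_F(s)\le 1$ if the frame is closed and $P_3=\{t\}$.
\end{itemize}
\end{definition}

Note that (3) and (F2) give $d_F(q)\le 4$ for the leading vertex, and $d_F(q)\le 2$ in type I.

\begin{lemma}\label{lem:main}
Every frame has a nice pair.
\end{lemma}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:main}. Indeed, we may assume that $G$ is a plane triangulation, say with boundary triangle $sot$. The path $sot$, with parts $\{s\},\{o\},\{t\}$ and idle vertex $o$, is the base of a closed frame. Let $(F,D)$ be a nice pair for it. Then $\Delta(F)\le 6$, and adding the arcs $\overrightarrow{so},\overrightarrow{st},\overrightarrow{ot}$ to $D$ gives an acyclic orientation of $G-E(F)$ with all out-degrees at most $2$.

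Before proving Lemma~\ref{lem:main}, we describe how nice pairs on the two sides of a cut are combined.

\begin{lemma}\label{lem:glue}
Assume $(G,P)$ is a frame and $W$ is a cut with sides $G_1$ and $G_2$. Assume $G_1$ is a frame with base $P\cap G_1$, and $G_2$ is a frame with base $(P\cap G_2)\cup W$. Let $(F_i,D_i)$ be nice for $G_i$. Suppose that
\begin{itemize}
\item each end of $W$ on $P$ has degree $0$ in $F_1$ or in $F_2$, and
\item if $G_2$ is open, then an end of $W$ in $T$ has degree $0$ in $F_2$.
\end{itemize}
Then $F=F_1\cup F_2$ is a forest, and $F$ and $D=D_1\cup D_2$ satisfy {\rm(1)} and {\rm(2)}. They use each edge of $G$ with a free end exactly once, except for the closing edge of $G_2$ when $G_2$ is closed and $G$ is open. Moreover, if $x\in T\cap V(G_1)$ has degree $0$ in $F_2$, then the component of $F$ containing $x$ lies in $G_1$.
\end{lemma}

\begin{proof}
The statement about the edges used follows from (F1) for $G_2$. Each free vertex of $G$ is free in exactly one of the two frames. The vertices of $W$ have out-degree $0$ in $D_2$, so no directed cycle of $D$ uses arcs of both $D_1$ and $D_2$. This gives (1).

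Let $T_1$ be the set of free boundary vertices of $G_1$. It consists of $T\cap V(G_1)$ and the inner vertices of $W$. Every vertex with positive degree in both $F_1$ and $F_2$ is in $T_1$, and each component of $F_1$ contains at most one vertex of $T_1$. So $F$ arises from $F_2$ by adding disjoint trees, each of which contains at most one vertex of positive degree in $F_2$. Hence $F$ is a forest, and no two components of $F_2$ are joined in $F$.

If $x\in T\cap V(G_1)$ has degree $0$ in $F_2$, then its component in $F_1$ is a component of $F$, and it contains no other vertex of $T$. The remaining vertices of $T$ are either free boundary vertices of $G_2$ or, when $G_2$ is closed, a single end of $W$. They lie in distinct components of $F_2$, and so (2) holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We use induction on the number of interior faces plus the number of free vertices. If there is no free vertex, then there is nothing to prove. So assume there is one, and hence Lemma~\ref{lem:connected} applies.

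Each frame considered below is a subgraph of $G$ whose free vertices are free in $(G,P)$, and it has fewer interior faces or fewer free vertices than $(G,P)$. So it has a nice pair, and subpaths of $P_1,P_2,P_3$ are flat in it. We specify such a frame by listing its three parts in order. Its idle and light vertices are $o$ and $\ell$, unless it is of type I or we name others. The nice pair of a frame $G_i$ is denoted by $(F_i,D_i)$. We use the following two operations.

\smallskip
\emph{Filling a triangle.} Let $xx'x''$ be a triangle of $G$ with at least one free vertex. Together with its inside, it is a closed frame of type III with parts $\{x\},\{x'\},\{x''\}$ and idle vertex $x'$. In a nice pair for it, all three vertices have out-degree $0$, the vertex $x$ has degree at most $1$ in the forest, and $x',x''$ have degree $0$. When we add this pair to a pair constructed outside the triangle, we say that the triangle is \emph{filled and charged to $x$}. This preserves (1), (2) and the fact that $F$ is a forest. It raises $d_F(x)$ by at most $1$, and does not change the degrees of $x'$ and $x''$.

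\smallskip
\emph{Cutting.} We obtain a vertex $w$ and a path $R$ from Lemma~\ref{lem:flat}, extend $R$ to a cut $W$, and apply Lemma~\ref{lem:glue}. We always choose $R$ as in Lemma~\ref{lem:flat}(ii), so that $R$ is flat in $G_2$. An inner vertex of $W$ is a free boundary vertex of $G_1$ and lies on the base of $G_2$, so its degree in $F$ is at most $2+4$. The only exception is the leading vertex of $G_1$ when $G_1$ is not of type I. Whenever such a vertex is an inner vertex of $W$, it will be the light vertex of $G_2$, so its degree in $F$ is at most $4+2$. Each vertex outside $W$ lies on one side only, and takes its bound from that side. It will thus remain to check the ends of $W$ and the vertices $s$ and $q$.

\smallskip
Let $s'$ and $t'$ be the neighbours of $s$ and $t$ on $P$, respectively.

\case{1} The frame is closed and of type I or II.

The third vertex $u$ of the interior face containing $st$ is free, and hence interior. So $(G-st,P)$ is an open frame with the same parts, and $u$ is its only free boundary vertex. A nice pair for it is nice for $(G,P)$.

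\case{2} The frame is of type I or II, and $|T|\ge 2$.

Let $v$ be the third vertex of the interior face containing the edge between $P_2$ and $P_3$. It is free. Let $Z$ consist of $T$ and of all free vertices with a neighbour in $P_1$, and choose $y\in Z$ with $\dist(v,y)$ minimum. Then $y$ is the only vertex of $Z$ on any geodesic from $v$ to $y$.

\sub{a} Suppose $y\in T\setminus\{q\}$. Apply Lemma~\ref{lem:flat} with $S=P_2$, and let $e$ be the neighbour of $w$ in $P_2$ closest to $s$. Let $W=eR$. Since $y\ne q$ and $e\ne t$, this is a cut even if $w=y$. Let $G_1$ be the side containing $t$. The parts are
\[
G_1:\ \emptyset,\ P_2\cap P[e,t],\ P_3; \qquad\qquad G_2:\ P_1,\ P_2\cap P[s,e],\ R.
\]
No vertex of $R$ has a neighbour in $P_1$; for $y$ this is (F3). By Lemma~\ref{lem:flat}(i) and the choice of $e$, the only edge between $R$ and $P[s,e]$ is $we$. So $G_2$ satisfies (F1), and both sides are frames. We have $d_{F_1}(e)=0$, $d_{F_1}(y)\le 2$ and $d_{F_2}(y)=0$. The vertices $s$ and $q$ have the same bounds in $G_2$ as in $G$. So the combined pair is nice.

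\smallskip
In the two remaining subcases, apply Lemma~\ref{lem:flat} with $S=P_3$, and let $e$ be the neighbour of $w$ in $P_3$ closest to $t$. Then $we$ is the only edge between $R$ and $P[e,t]$.

\sub{b} Suppose $y=q$. Let $W=eR$. Since $|T|\ge2$, this is a cut even if $w=q$ and $e=t$. Let $G_1$ be the side containing $s$. The parts are
\[
G_1:\ P_1,\ P_2,\ P_3\cap P[s,e]; \qquad\qquad G_2:\ \emptyset,\ R,\ P[e,t].
\]
The leading vertex of $G_1$ is $q$, and no other vertex of $R$ has a neighbour in $P_1$. So both sides are frames. We have $d_{F_1}(e)=0$ and $d_{F_2}(q)=0$, and $s,q$ have the same bounds in $G_1$ as in $G$. So the combined pair is nice.

\sub{c} Suppose $y\notin T$. Then the frame is of type II, and $y$ is the only vertex of $R$ adjacent to $s$. Let $W=eRs$, and let $G_1$ be the side containing $P_2$. The parts are
\[
G_1:\ \{s\},\ P_2,\ P_3\cap P[s,e]; \qquad\qquad G_2:\ \{s\},\ R,\ P[e,t].
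\]
In $G_2$, the vertex $s$ is idle and $y$ is light. Both sides are frames of type II, and $y$ is the leading vertex of $G_1$. We have $d_{F_1}(e)=0$, $d_F(s)=0$ and $d_F(q)\le 3$. So the combined pair is nice.

\case{3} The frame is of type I or II, and $T=\{q\}$.

Here $q$ is adjacent to $s$ and $t$, and its out-neighbours in $D$ will be exactly $s$ and $t$. Condition (2) is trivial. We need $d_F(q)\le 2$ in type I, and $d_F(q)\le 3$ in type II. By (F2), the only possible neighbour of $q$ in $P_3-t$ is $t'$. In type I, the only possible neighbour of $q$ in $P_2-s$ is $s'$.

\sub{a} Suppose the frame is of type II and $q$ has a neighbour in $P_2$. Let $x$ be the one closest to $s$. The chord $qx$ has two sides, which are frames with parts
\[
G_1:\ \emptyset,\ P_2\cap P[x,t],\ P_3; \qquad\qquad G_2:\ P[x,\ell],\ \{s\},\ \{q\}.
\]
The frame $G_2$ is closed and of type III, with idle vertex $s$. So $d_{F_2}(x)\le 1$ and $d_{F_2}(s)=d_{F_2}(q)=0$. In $G_1$ we have $d_{F_1}(q)\le 2$ and $d_{F_1}(x)=d_{F_1}(t)=0$. Hence $\overrightarrow{qx}$ and $\overrightarrow{qt}$ are arcs of $D_1$.

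Let $F=F_1\cup F_2+qx$, and obtain $D$ from $D_1\cup D_2$ by replacing $\overrightarrow{qx}$ with $\overrightarrow{qs}$. No vertex has positive degree in both $F_1$ and $F_2$, and $qx$ joins a component of $F_1$ to a component of $F_2$. So $F$ is a forest. The digraph $D$ is acyclic, as $q,x$ have out-degree $0$ in $D_2$ and $s$ has out-degree $0$ in $D$. Finally, $d_F(q)\le 3$ and $d_F(x)\le 2$, which suffices also when $x=\ell$.

\sub{b} Suppose the frame is of type I and $q$ has a neighbour in $P-\{s,t\}$. Frames of type I and their nice pairs are symmetric under reversing $P$. So we may assume that $t'\in P_3$ and $t'$ is adjacent to $q$. Let $x=s'$ if $s'\in P_2$ and $s'$ is adjacent to $q$, and let $x=s$ otherwise. The cycle formed by $q$ and $P[t',x]$ has no chord. It bounds a closed frame $G_1$ of type II with parts
\[
\{q\},\quad P_3-t,\quad P_2\cap P[x,t],
\]
in which $q$ is idle and $t'$ is light. So $d_{F_1}(q)=d_{F_1}(x)=0$ and $d_{F_1}(t')\le 2$.

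Add $\overrightarrow{qs}$ and $\overrightarrow{qt}$ to $D_1$. Add $qt'$ to $F_1$, and fill the triangle $qtt'$, charging it to $t'$. If $x\ne s$, also add $qx$ to $F_1$, and fill the triangle $qsx$, charging it to $x$. The result is a forest, since $q$ and $x$ had degree $0$. We have $d_F(q)\le 2$, $d_F(t')\le 4$, $d_F(x)\le 2$ and $d_F(s)=d_F(t)=0$. So the pair is nice.

\sub{c} Suppose neither (a) nor (b) applies. Then $q$ has no neighbour in $P-\{s,t\}$, except that in type II it may be adjacent to $t'\in P_3$. Let $x=t'$ in this exceptional situation, and let $x=t$ otherwise. The cycle formed by $q$ and $P[s,x]$ has no chord. It bounds a closed frame $G_1$ of type III with parts
\[
\{q\}\cup P_1,\quad P_2,\quad P_3\cap P[s,x].
\]
Its idle vertex is $s$. Its light vertex is $q$ if $P_1=\emptyset$, and $\ell$ otherwise. The first part has at most two vertices, so it is flat. Thus $d_{F_1}(q)\le 2$ and $d_{F_1}(s)=d_{F_1}(x)=0$.

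Add $\overrightarrow{qs}$ and $\overrightarrow{qt}$ to $D_1$. If $x=t$, then we have a nice pair. If $x=t'$, add $qt'$ to $F_1$, and fill the triangle $qtt'$, charging it to $t'$. Then $d_F(q)\le 3$ and $d_F(t')\le 2$, and the pair is nice because $(G,P)$ is of type II.

\case{4} The frame is of type III, and either $q\in T$ is adjacent to $s'$, or some interior vertex is adjacent to all of $s$, $s'$ and $q$.

In both situations we delete $s$ and use a frame $G_1$ with parts $P_1-s$, $P_2$, $P_3$. If $P_1=\{s\}$, then $s=\ell$ and $s'=o$, and $G_1$ is of type I. Otherwise $G_1$ has the same idle and light vertices as $G$. In either event, $F_1$ satisfies (4) at all vertices of $P-s$.

\sub{a} Suppose $q\in T$ is adjacent to $s'$. Obtain $G_1$ by deleting $s$ and the inside of the triangle $ss'q$. This is a frame with leading vertex $q$. Add $sq$ to $F_1$, and fill the triangle $ss'q$, charging it to $s$. Then $d_F(s)\le 2$ and
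\[
d_F(q)\le 2+|N_G(q)\cap (P_1-s)|+1=2+|N_G(q)\cap P_1|.
\]
So the pair is nice.

\sub{b} Suppose (a) does not apply, and let $r$ be an interior vertex adjacent to $s$, $s'$ and $q$. Obtain $G_1$ by deleting $s$ and the insides of the triangles $ss'r$ and $srq$. Its set of free boundary vertices is $T\cup\{r\}$, and its leading vertex is $r$. If $q\in T$, then by (F2) it has no neighbour in $P_1-s$, so (F3) holds. By (F2), $r$ has at most one neighbour in $P_1-s$, so $d_{F_1}(r)\le 3$.

Add $sr$ to $F_1$, and if $(G,P)$ is open, add $sq$ as well. By (2) for $F_1$, the result is a forest that satisfies (2). Fill both triangles, charging them to $r$. Then $d_F(r)\le 3+1+2=6$. If $(G,P)$ is closed, then $d_F(s)=1$. If it is open, then $d_F(s)=2$ and $d_F(q)\le 3$. So the pair is nice.

\case{5} The frame is of type III, and Case 4 does not apply.

If the frame is open, then $s$ is the only neighbour of $q$ in $P_1$, and we need $d_F(q)\le 3$.

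Let $ab$ be the edge of $P$ with $a\in P_2$ and $b\in P_1$, so $\{a,b\}=\{o,\ell\}$. Let $v$ be the third vertex of the interior face containing $ab$. It is free. If $v\in T$, then $v=q$ by (F3). This gives $b=s$ and $a=s'$, so Case 4 would apply. Hence $v$ is an interior vertex.

Let $L$ be the path $P_3\cup(Q-s)$, which runs along $C$ from the first vertex of $P_3$ to $q$. Let $Z$ be the set of interior vertices with a neighbour in $L\cup\{s\}$. It is non-empty. Indeed, if the frame is open, then a route from $v$ to $q$ meets $Z$ before it meets $T$; if it is closed, then the face containing $st$ has a vertex in $Z$. Choose $y\in Z$ with $\dist(v,y)$ minimum and, subject to this, with a neighbour in $L$ if possible. Then
\begin{itemize}
\item[($*$)] every free vertex $u$ with $\dist(v,u)\le\dist(v,y)$ is an interior vertex, and if the inequality is strict, then $u$ has no neighbour in $L\cup\{s\}$.
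\end{itemize}

\sub{a} Suppose $y$ has no neighbour in $L$. Then $y$ is adjacent to $s$, and $\dist(v,s)=\dist(v,y)+1$. By ($*$) and the choice of $y$, every free vertex on a geodesic from $v$ to $s$ is interior and has no neighbour in $L$.

Apply Lemma~\ref{lem:flat} with $s$ in the role of $y$, and with $S=P_2$. So $R$ runs from $w$ to $s$. Let $e$ be the neighbour of $w$ in $P_2$ closest to $t$. Let $W=eR$, and let $G_1$ be the side containing $ab$. Its base is $P[e,s]$, read from $e$ to $s$. If $P_1\ne\{s\}$, its parts are
\[
P[e,a],\quad P_1-s,\quad \{s\}.
\]
If $P_1=\{s\}$, then $a=o$. In that event we take the parts $P[e,a]-a$, $\{a\}$, $\{s\}$, with idle vertex $a$ if the first part is non-empty. The leading vertex of $G_1$ is $w$, and (F3) holds by Lemma~\ref{lem:flat}(i). The other side has parts
\[
G_2:\ R,\ P_2\cap P[e,t],\ P_3,
\]
with idle vertex $e$ and light vertex $w$. No vertex of $R-s$ has a neighbour in $L$, and $we$ is the only edge between $R-s$ and $P[e,t]$. So $G_2$ satisfies (F1) and (F3), and is a frame of type III.

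We have $d_{F_2}(e)=0$ and $d_{F_1}(e)\le 2$, with $d_{F_1}(e)=0$ if $e=o$. Also $d_{F_1}(s)=0$. The frame $G_2$ has the same $T$ and $P_3$ as $G$, and $s$ is the only neighbour of $q$ in $R$. So $s$ and $q$ have the required bounds, and the combined pair is nice.

\smallskip
From now on $y$ has a neighbour in $L$. Let $c$ be the one closest to $q$ along $L$.

\sub{b} Suppose $c\ne q$, or $y$ is not adjacent to $s$. Apply Lemma~\ref{lem:flat} with $S=P_1$, and let $e$ be the neighbour of $w$ in $P_1$ closest to $s$. If $e=s$, then $w=y$ by ($*$). Therefore
\begin{equation}\label{eq:es}
c=q \quad\text{implies}\quad e\ne s.
\end{equation}
Let $W=eRc$, and let $G_1$ be the side containing $ab$. The base of $G_1$ is $P[e,c]$ if $c\in P_3$, and $P[e,t]$ if $c\in T$. Its parts are the intersections of this base with $P_1,P_2,P_3$, and its leading vertex is $w$. It satisfies (F3) by Lemma~\ref{lem:flat}(i), by (F3) for $G$, and by \eqref{eq:es}. The other side has parts
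\[
G_2:\ P[s,e],\ R,\ P[c,t]\quad\text{if } c\in P_3, \qquad\qquad G_2:\ P[s,e],\ R,\ \{c\}\quad\text{if } c\in T,
\]
with idle vertex $e$ and light vertex $w$. The only edge between $R$ and the first part is $we$. By ($*$) and the choice of $c$, the only edge between $R$ and the third part is $yc$. An edge of $G_2$ between the first and the third part can only be $sq$, and then it is the closing edge of $G_2$. So (F1) holds, while (F3) is inherited from $G$.

We have $d_{F_2}(e)=0$ and $d_{F_1}(e)\le 2$, with $d_{F_1}(e)=0$ if $e=o$. If $c\in P_3$, then $d_{F_1}(c)=0$. If $c\in T$, then $d_{F_1}(c)\le 2$ and $d_{F_2}(c)=0$. So Lemma~\ref{lem:glue} applies.

If $c\neq q$, then the combined pair is nice. Indeed, $d_F(s)\le 2$ whether or not $e=s$, and $d_F(q)\le 3$ if $(G,P)$ is open. The sharper bound in (5) is not required, because a closed frame with $P_3=\{t\}$ has $L=\{q\}$.

If $c=q$, then by \eqref{eq:es}, $G_2$ is a closed frame of type III whose third part is a single vertex, and $s\notin V(G_1)$. So $s$ has degree at most $1$ in $F_1\cup F_2$. If $(G,P)$ is closed, we are done. If it is open, add the remaining edge $sq$ to the forest. By the last statement of Lemma~\ref{lem:glue}, the component of $F_1\cup F_2$ containing $s$ contains no vertex of $T$. So we get a forest satisfying (2), with $d_F(s)\le 2$ and $d_F(q)\le 3$.

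\sub{c} Suppose $y$ is adjacent to both $s$ and $q$. As Case 4 does not apply, $y$ is not adjacent to $s'$. By (F2), it has no neighbour in $P_1-s$. Also $b\ne s$, since otherwise $v\in Z$, and then $y=v$ is adjacent to $a=s'$.

Obtain $G^*$ from $G$ by deleting the edge $sq$ and the inside of the triangle $syq$. Then $(G^*,P)$ is an open frame with the same parts, and its set of free boundary vertices is $T\cup\{y\}$. The vertex $v$ is in $G^*$, because it is adjacent to $b$. By ($*$), the geodesics from $v$ to $y$ are the same in $G^*$ as in $G$.

Apply Lemma~\ref{lem:flat} in $G^*$ with $S=P_1-s$. Then $w\ne y$. Let $e$ be the neighbour of $w$ in $S$ closest to $s$. Let $W=eR$, and let $G_1$ be the side of $G^*$ containing $t$. The parts are
\[
G_1:\ P_1\cap P[e,t],\ P_2,\ P_3; \qquad\qquad G_2:\ R,\ P[e,s'],\ \{s\}.
\]
The leading vertex of $G_1$ is $w$, and no other vertex of $R\cup T$ has a neighbour in $P_1-s$. So $G_1$ is a frame. The base of $G_2$ runs from $y$ to $s$, with idle vertex $e$ and light vertex $w$. The only edges between $R$ and $P[e,s]$ are $we$ and $ys$. So $G_2$ is a closed frame of type III whose third part is a single vertex. Hence $d_{F_2}(y)\le 1$ and $d_{F_2}(e)=d_{F_2}(s)=0$. Also $d_{F_1}(y)\le 2$ and $d_{F_1}(e)\le 2$, with $d_{F_1}(e)=0$ if $e=o$.

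By Lemma~\ref{lem:glue}, applied to $G^*$, the union $F_1\cup F_2$ is a forest in which no two vertices of $T\cup\{y\}$ lie in the same component. The vertex $s$ has degree $0$ in it. Add $sy$ to this forest, and if $(G,P)$ is open, add $sq$ as well. The result is a forest satisfying (2). Fill the triangle $syq$, charging it to $y$. Then $d_F(y)\le 2+1+1+1=5$. If $(G,P)$ is closed, then $d_F(s)=1$. If it is open, then $d_F(s)=2$ and $d_F(q)\le 3$. So the pair is nice.

\smallskip
This completes the proof of Lemma~\ref{lem:main}, and hence of Theorem~\ref{thm:main}.
\end{proof}

Combining Theorem~\ref{thm:main} with the example in Theorem~\ref{thm:kkz}, we obtain the following.

\begin{corollary}
Consider any one of the following properties: being $2$-degenerate, having Alon-Tarsi number at most $3$, being $3$-paintable, being $3$-choosable. There is a least integer $d$ such that every planar graph $G$ contains a forest $F$ with $\Delta(F)\le d$ for which $G-E(F)$ has this property, and $4\le d\le 6$.
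\end{corollary}

We leave the exact value open.

\begin{question}
Does every planar graph $G$ contain a forest $F$ with $\Delta(F)\le 4$, or at least with $\Delta(F)\le 5$, such that $G-E(F)$ is $2$-degenerate?
\end{question}

\end{document}
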